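# On the Support Recovery Guarantee for Sparse Bayesian Learning: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**—Khanna and Murthy showed that a constrained form of multiple sparse Bayesian learning (M-SBL) recovers the common support of jointly sparse Gaussian sources from finitely many measurement vectors, under a restricted singular value condition on the self Khatri-Rao product of the sensing matrix. We give a short, self-contained proof of their theorem, with the same hypotheses and the same number of measurement vectors. The key observation is that each partial derivative of the log-likelihood has a lower bound that does not involve the data. The maximum of the square root of the likelihood over the unknown variances is therefore at most its integral against a fixed measure, and the error bound follows by exchanging two integrals. No discretization of the likelihood, Lipschitz estimate or concentration inequality is needed.

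**Index Terms**—Support recovery, sparse Bayesian learning, joint sparsity, Rényi divergence, Khatri-Rao product.

## I. Introduction

Signals acquired over several channels or snapshots often have their nonzero entries in the same positions. In the multiple measurement vector (MMV) problem, $L$ such jointly sparse vectors form the columns of $\mathbf X\in\mathbb R^{n\times L}$, and one observes
$$
\mathbf Y=\mathbf A\mathbf X+\mathbf W, \tag{1}
$$
where $\mathbf A\in\mathbb R^{m\times n}$ is known and $\mathbf W$ is noise. The task is to locate the nonzero rows of $\mathbf X$. M-SBL [2] does this by assigning a variance to each row and estimating the variances by maximum likelihood.

The main theorem of Khanna and Murthy [1, Theorem 4] states how many MMVs suffice for exact recovery when the nonzero variances are confined to a known interval. Neither the variances nor the support size need be known, and the support size may exceed $m$. The goal of this paper is to prove that theorem by a simpler argument.

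### A. Existing results on likelihood-based support recovery

When the source variances are known, support recovery is a test between finitely many hypotheses. Tang and Nehorai [3] analyzed this test with Chernoff and union bounds. Supports larger than $m$, whose identifiability is governed by the Khatri-Rao product $\mathbf A\odot\mathbf A$ [4], were treated in [5]. Fengler *et al.* [6] streamlined an early version of the proof in [1] for known variances and support size, and remarked that their technique extends to unknown variances. Zarucha *et al.* [7] proved that the unconstrained estimator is consistent under a signed kernel condition. Their argument requires the sample covariance to be close to its mean in spectral norm, and leads to a different condition on $L$.

The only proof of [1, Theorem 4] that we know of is the original one. Most of its length is spent on the continuum of variances that belongs to each wrong support. It restricts the data to an event on which the sample covariance is bounded, shows that the likelihood is Lipschitz on that event, constructs an $\epsilon$-net, and applies a large deviation bound at each point of the net.

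### B. Earlier ideas used in this paper

Bounding an error probability by the integral of the geometric mean of two densities is the Bhattacharyya bound [8]. Square roots of likelihood ratios are also the classical route to uniform bounds over a parameter set [9], [10]. Bounding the values of a function by integrals of the function and its derivative is a standard Sobolev-type device, used for example by Gallagher [11].

From [1] we keep the union over supports, the lower bound on the Rényi divergence by a Frobenius norm, and the separate treatment of small and large supports. Our trace estimate for large supports is a shorter form of [1, Theorem 3]. The principle behind it, that a positive vector in the row space controls nonnegative solutions, appears in [12].

### C. Contributions

1. We show that a one-sided derivative bound replaces the net, the Lipschitz estimate, the covariance concentration and the large deviation theorem of [1]. The resulting error bound (Theorem 1) holds for every $L\ge1$ and every sensing matrix.
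2. We deduce [1, Theorem 4] with failure probability below $\delta$ in place of $2\delta$ (Theorem 2). We also derive its closed-form version (Corollary 1).

No result of [1] is used in the proofs.

Section II describes the model, and Section III gives two elementary inequalities. Section IV bounds the probability of each wrong support, and Section V proves the recovery theorem. Section VI discusses special cases and some details of [1], and Section VII concludes.

### D. Notation

We write $[n]=\{1,\dots,n\}$. The columns of $\mathbf A$ are $\mathbf a_i$, and $\mathbf A_{\mathcal S}$ consists of those indexed by $\mathcal S$. For matrices, $\|\cdot\|_2$, $\|\cdot\|_F$, $|\cdot|$ and $\preceq$ denote the spectral norm, the Frobenius norm, the determinant and the positive semidefinite order. The $i$th column of $\mathbf A\odot\mathbf A$ is $\mathbf a_i\otimes\mathbf a_i$, so that
$$
\|(\mathbf A\odot\mathbf A)\mathbf v\|_2=\|\mathbf A\operatorname{diag}(\mathbf v)\mathbf A^T\|_F .
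$$
Finally, $\delta_k=\max_{|\mathcal S|\le k}\|\mathbf A_{\mathcal S}\|_2^2$ and $\bar\delta_k=\max(1,\delta_k)$.

## II. System Model and the cM-SBL Problem

### A. Gaussian source model

Fix $\sigma^2>0$, $0<\gamma_{\min}\le\gamma_{\max}$ and an integer $K\ge1$. Put
$$
\rho=\frac{\gamma_{\max}}{\gamma_{\min}}-1 .
$$
For $\mathcal S\subseteq[n]$, let $\Theta(\mathcal S)$ be the box of vectors $\boldsymbol\gamma\in\mathbb R^n$ with $\gamma_i\in[\gamma_{\min},\gamma_{\max}]$ for $i\in\mathcal S$ and $\gamma_i=0$ otherwise. Let $\Theta_n$ be the union of all these boxes.

**Assumption (A1).** The columns of $\mathbf X$ are i.i.d. $\mathcal N(0,\operatorname{diag}(\boldsymbol\gamma^*))$, where $\boldsymbol\gamma^*\in\Theta(\mathcal S^*)$ and $|\mathcal S^*|\le K$. The entries of $\mathbf W$ are i.i.d. $\mathcal N(0,\sigma^2)$ and independent of $\mathbf X$.

This assumption is in force throughout.

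### B. Constrained M-SBL

Let $\boldsymbol\Sigma_{\boldsymbol\gamma}=\sigma^2\mathbf I+\mathbf A\operatorname{diag}(\boldsymbol\gamma)\mathbf A^T$, and let $p_{\boldsymbol\gamma}$ be the density of $\mathcal N(0,\boldsymbol\Sigma_{\boldsymbol\gamma})$. The likelihood $p(\mathbf Y;\boldsymbol\gamma)=\prod_{j=1}^Lp_{\boldsymbol\gamma}(\mathbf y_j)$ satisfies
$$
\log p(\mathbf Y;\boldsymbol\gamma)=-\frac L2\log|\boldsymbol\Sigma_{\boldsymbol\gamma}|-\frac12\operatorname{tr}\big(\boldsymbol\Sigma_{\boldsymbol\gamma}^{-1}\mathbf Y\mathbf Y^T\big)+\text{const}. \tag{2}
$$
The constrained M-SBL (cM-SBL) problem is
$$
\hat{\boldsymbol\gamma}\in\operatorname*{arg\,max}_{\boldsymbol\gamma\in\Theta_n}\;p(\mathbf Y;\boldsymbol\gamma). \tag{3}
$$
It has a solution because $\Theta_n$ is compact.

## III. Some Preliminary Inequalities

### A. Rényi divergence

The Rényi divergence of order $1/2$ is defined by
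$$
\int\sqrt{p_1p_2}=\exp\big(-\tfrac12\mathcal D_{1/2}(p_1,p_2)\big). \tag{4}
$$
For $p_i=\mathcal N(0,\boldsymbol\Sigma_i)$ with $\boldsymbol\Sigma_i\succ0$, evaluating the Gaussian integral gives
$$
\mathcal D_{1/2}(p_1,p_2)=\log|\mathbf M|-\tfrac12\log|\boldsymbol\Sigma_1|-\tfrac12\log|\boldsymbol\Sigma_2|,
\qquad \mathbf M=\tfrac12(\boldsymbol\Sigma_1+\boldsymbol\Sigma_2). \tag{5}
$$

**Proposition 1.** *In this setting,*
$$
\mathcal D_{1/2}(p_1,p_2)\ge\frac{\|\boldsymbol\Sigma_1-\boldsymbol\Sigma_2\|_F^2}{8\|\mathbf M\|_2^2}.
$$

*Proof.* See Appendix A. ∎

### B. Bounding a maximum by an integral

**Proposition 2.** *Let $f\ge0$ be continuously differentiable on $[a,b]^s$, and suppose that $\partial_if\ge-c_if$ for constants $c_i\ge0$. Let $\mu_i$ be the unit point mass at $b$ plus $c_i$ times Lebesgue measure on $[a,b]$, and let $\mu=\mu_1\otimes\dots\otimes\mu_s$. Then*
$$
\max f\le\int f\,d\mu .
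$$

*Proof.* In one variable,
$$
f(t)=f(b)-\int_t^bf'\le f(b)+c_1\int_a^bf=\int f\,d\mu_1 .
$$
Apply this to each of the $s$ variables in turn. ∎

## IV. Support Error Analysis

For a wrong support $\mathcal S\ne\mathcal S^*$, define
$$
k_{\mathcal S}=|\mathcal S\setminus\mathcal S^*|+|\mathcal S^*\setminus\mathcal S|,
\qquad
\mathcal D^*_{\mathcal S}=\min_{\boldsymbol\gamma\in\Theta(\mathcal S)}\mathcal D_{1/2}(p_{\boldsymbol\gamma},p_{\boldsymbol\gamma^*}).
$$
A solution of (3) can have support $\mathcal S$ only on the event
$$
\mathcal E(\mathcal S)=\Big\{\mathbf Y:\max_{\boldsymbol\gamma\in\Theta(\mathcal S)}p(\mathbf Y;\boldsymbol\gamma)\ge p(\mathbf Y;\boldsymbol\gamma^*)\Big\}.
$$
To bound its probability, differentiate (2):
$$
\frac{\partial}{\partial\gamma_i}\log p(\mathbf Y;\boldsymbol\gamma)
=\frac12\big\|\mathbf Y^T\boldsymbol\Sigma_{\boldsymbol\gamma}^{-1}\mathbf a_i\big\|_2^2-\frac L2\,\mathbf a_i^T\boldsymbol\Sigma_{\boldsymbol\gamma}^{-1}\mathbf a_i . \tag{6}
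$$
The data enter only through the first term, which is nonnegative. A Lipschitz estimate has to control this term. Proposition 2 needs only a lower bound on the derivative, so we can discard the term. This gives the following theorem, which is the only probabilistic step of the proof.

**Theorem 1.** *For every $\mathcal S\ne\mathcal S^*$, every $L\ge1$ and every real $N\ge1$,*
$$
\mathbb P(\mathcal E(\mathcal S))\le N^{|\mathcal S|}\exp\left(\frac{L\rho\min(m,|\mathcal S|)}{4N}-\frac{L\mathcal D^*_{\mathcal S}}2\right). \tag{7}
$$

*Proof.* See Appendix B. ∎

### A. Lower bounds for $\mathcal D^*_{\mathcal S}$

The hypothesis of [1] on the sensing matrix involves constants $\alpha\in(0,1)$ and $\beta>0$. Write
$$
r=\frac{1+\alpha}{1-\alpha},\qquad K_o=K\Big(1+4r^2\,\frac{\gamma_{\max}}{\gamma_{\min}}\Big).
$$

**C1.** Every column satisfies $1-\alpha\le\|\mathbf a_i\|_2^2\le1+\alpha$. Moreover, $\|(\mathbf A\odot\mathbf A)\mathbf v\|_2^2\ge\beta\|\mathbf v\|_2^2$ whenever $\mathbf v$ has at most $K_o$ nonzero entries.

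**Proposition 3.** *Assume C1. Let $\mathcal S\ne\mathcal S^*$ and $u=|\mathcal S\cup\mathcal S^*|$. Then*
$$
\mathcal D^*_{\mathcal S}\ge
\begin{cases}
\dfrac{\beta\,\gamma_{\min}^2\,k_{\mathcal S}}{8(\sigma^2+\gamma_{\max})^2\,\bar\delta_{K_o}^2}, & u\le K_o,\\[3ex]
\dfrac{(1-\alpha)^2\,\gamma_{\min}^2\,u^2}{32\,m(\sigma^2+\gamma_{\max})^2\,\bar\delta_u^2}, & u>K_o .
\end{cases} \tag{8}
$$

*Proof.* See Appendix C. ∎

## V. Sufficient Conditions for Exact Support Recovery

The number of MMVs in [1] is expressed through two quantities,
$$
\eta=\min_{\mathcal S\ne\mathcal S^*}\frac{\mathcal D^*_{\mathcal S}}{k_{\mathcal S}},
\qquad
\kappa_{\rm cov}=\max_{\mathcal S\ne\mathcal S^*}\frac{\log|\mathcal T_{\mathcal S}|}{k_{\mathcal S}} .
$$
There, $\mathcal T_{\mathcal S}$ is a Euclidean net of $\Theta(\mathcal S)$ of radius $L\mathcal D^*_{\mathcal S}/(2C)$, where
$$
C=\frac{mL}{\gamma_{\min}}\Big(1+\frac{2\|\boldsymbol\Sigma_{\boldsymbol\gamma^*}\|_2}{\sigma^2}\Big)\ge\frac{3mL}{\gamma_{\min}}
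$$
is the Lipschitz bound used to build the net [1, Propositions 4 and 9]. We allow $\mathcal T_{\mathcal S}$ to be *any* finite subset of $\Theta(\mathcal S)$ such that every point of $\Theta(\mathcal S)$ lies within distance
$$
R_{\mathcal S}=\frac{\gamma_{\min}\mathcal D^*_{\mathcal S}}{6m}
$$
of it. This includes the nets of [1]. These sets appear here only because the hypothesis is phrased in terms of their size.

**Theorem 2** (cf. [1, Theorem 4]). *Assume A1 and C1. Then $\eta>0$. Let $\delta\in(0,\frac12)$, and suppose that*
$$
\textbf{C2.}\qquad L\ge\frac8\eta\max\Big\{\log\frac{6enK}\delta,\;\kappa_{\rm cov}\Big\}.
$$
*Then, with probability exceeding $1-\delta$, every solution of (3) has support $\mathcal S^*$.*

*Proof.* Proposition 3 gives $\eta>0$. Put $\ell=\log(6enK/\delta)$. It suffices to show that
$$
\mathbb P(\mathcal E(\mathcal S))\le\big(k_{\mathcal S}\,e^{-\ell}\big)^{k_{\mathcal S}}\qquad\text{for all }\mathcal S\ne\mathcal S^*. \tag{9}
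$$
Indeed, exactly $\binom nk\le(en/k)^k$ supports have $k_{\mathcal S}=k$, so (9) gives
$$
\sum_{\mathcal S\ne\mathcal S^*}\mathbb P(\mathcal E(\mathcal S))\le\sum_{k\ge1}\Big(\frac\delta{6K}\Big)^k<\delta .
$$

Fix $\mathcal S$ and let $N=\max(1,m\rho/\mathcal D^*_{\mathcal S})$. The cubes of side $2R_{\mathcal S}$ centered at the points of $\mathcal T_{\mathcal S}$ cover $\Theta(\mathcal S)$, which is a cube of side $\rho\gamma_{\min}$. Comparing volumes gives $|\mathcal T_{\mathcal S}|\ge(3m\rho/\mathcal D^*_{\mathcal S})^{|\mathcal S|}$. Since $\mathcal T_{\mathcal S}$ is also nonempty,
$$
N^{|\mathcal S|}\le|\mathcal T_{\mathcal S}|\le e^{k_{\mathcal S}\kappa_{\rm cov}} .
$$
By C2, $L\mathcal D^*_{\mathcal S}/4\ge k_{\mathcal S}L\eta/4\ge k_{\mathcal S}(\ell+\kappa_{\rm cov})$. Theorem 1 now yields
$$
\mathbb P(\mathcal E(\mathcal S))\le N^{|\mathcal S|}e^{-L\mathcal D^*_{\mathcal S}/4}\le e^{-k_{\mathcal S}\ell},
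$$
which implies (9). ∎

A global solution of the unconstrained M-SBL problem that lies in $\Theta_n$ also solves (3). On the same event it therefore has support $\mathcal S^*$, which recovers [1, Corollary 4].

To make C2 explicit, [1, Propositions 6 and 7] offer the following expressions in place of $\eta$ and $\kappa_{\rm cov}$:
$$
\eta_0=\frac{\gamma_{\min}^2}{4(\sigma^2+\gamma_{\max})^2}\min\left\{\frac\beta{\bar\delta_{K_o}^2},\;\frac{(1-\alpha)^2}{4m}\min_{\mathcal S:\,k_{\mathcal S}>K_o-K}\frac{|\mathcal S\cup\mathcal S^*|}{\bar\delta^2_{|\mathcal S\cup\mathcal S^*|}}\right\},
$$
$$
\kappa_0=\max\big\{0,\;(K+5)\log(mK\Delta)+2\log n\big\},
$$
where
$$
\Delta=\frac{24\rho}{\gamma_{\min}^2}\Big(3+\frac{2\gamma_{\max}}{\sigma^2}\Big)(\sigma^2+\gamma_{\max})^2\max\Big\{\frac{\bar\delta_{K_o}^2}\beta,\;\frac92r^2\Big\}.
$$
An empty minimum is $+\infty$, and $\kappa_0=0$ if $\Delta=0$. The factor $\bar\delta_{K_o}^2$ in $\Delta$ follows the derivation in [1]; see Section VI-C.

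**Corollary 1.** *Theorem 2 remains true when $\eta$ and $\kappa_{\rm cov}$ in C2 are replaced by $\eta_0$ and $\kappa_0$.*

*Proof.* See Appendix D. ∎

## VI. Discussion

### A. The cost of unknown variances

If $\gamma_{\min}=\gamma_{\max}$, then (7) with $N=1$ is the Bhattacharyya bound $e^{-L\mathcal D^*_{\mathcal S}/2}$. In general, the choice $N=L$ gives
$$
\mathbb P(\mathcal E(\mathcal S))\le e^{m\rho/4}\,L^{|\mathcal S|}\,e^{-L\mathcal D^*_{\mathcal S}/2}.
$$
Unknown variances thus cost only a factor polynomial in $L$. The exponent is twice the value $\mathcal D^*_{\mathcal S}/4$ obtained in [1], where half of it pays for the discretization.

### B. The case of vanishing noise

The noise variance enters (7) only through $\mathcal D^*_{\mathcal S}$. Suppose that every set of at most $K+1$ columns of $\mathbf A$ is linearly independent, and let $\sigma\to0$ with all other parameters fixed. If $\boldsymbol\gamma$ has support $\mathcal S$ and nonzero entries in $[\gamma_{\min}/2,\gamma_{\max}]$, then, uniformly in $\boldsymbol\gamma$,
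$$
\log|\boldsymbol\Sigma_{\boldsymbol\gamma}|=(m-\operatorname{rank}\mathbf A_{\mathcal S})\log\sigma^2+O(1).
$$
Hence, by (5),
$$
\mathcal D^*_{\mathcal S}=\big(2\operatorname{rank}\mathbf A_{\mathcal S\cup\mathcal S^*}-\operatorname{rank}\mathbf A_{\mathcal S}-\operatorname{rank}\mathbf A_{\mathcal S^*}\big)\log\frac1\sigma+O(1).
$$
The coefficient is a nonnegative integer. It vanishes only when $\mathbf A_{\mathcal S}$ and $\mathbf A_{\mathcal S^*}$ have the same column space, which forces $\mathcal S=\mathcal S^*$. By Theorem 1, cM-SBL therefore errs with probability $O(\sigma^{L/2})$, even for $L=1$. This is a counterpart for cM-SBL of [1, Theorem 5].

### C. Three auxiliary statements in [1]

The following points matter when comparing the two proofs. None of them affects Theorem 2.

1. The covariance concentration bound in [1, Proposition 2] omits the dimension factor present in [13]. For identity covariance, the sample covariance has norm at least $\|\mathbf y_1\|_2^2/L\approx m/L$, so the omission matters when $L\ll m$. Our proof uses no such bound.

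2. The constant $4$ in [1, Proposition 5] should be $8$. For $m=n=K=1$, $\mathbf A=1$, $\sigma^2=1$ and $\gamma_{\min}=\gamma_{\max}=t\to0$, formula (5) gives $\eta\sim t^2/8$, whereas $\eta_0\sim t^2/4$ with $\beta=1$. We prove $\eta\ge\eta_0/2$ in Appendix D. The larger exponent in Theorem 1 makes up for the lost factor, so Corollary 1 holds with $\eta_0$ exactly as printed in [1].

3. The statement of [1, Proposition 7] has $\delta_{K_o}^2$ in $\Delta$, where its proof has $\bar\delta_{K_o}^2$. The two agree if some column of $\mathbf A$ has norm at least one. Appendix D also covers the printed expression whenever $\delta_{K_o}^2\ge1/6$, in particular whenever $\alpha\le1/2$. For smaller $\delta_{K_o}$, we claim the closed form only with $\bar\delta_{K_o}$.

## VII. Conclusions

The support recovery theorem for cM-SBL follows from the sign of one term in the gradient of the log-likelihood, the Bhattacharyya bound, and an elementary lower bound on the distance between two covariance matrices. Two questions are not settled by this argument:

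1. How close is C2 to the number of MMVs that cM-SBL actually needs?
2. Does a thresholded solution of unconstrained M-SBL succeed with a comparable number of MMVs?

## Appendix

### A. Proof of Proposition 1

Let $\mathbf E=\frac12\mathbf M^{-1/2}(\boldsymbol\Sigma_1-\boldsymbol\Sigma_2)\mathbf M^{-1/2}$. Then $\boldsymbol\Sigma_1$ and $\boldsymbol\Sigma_2$ equal $\mathbf M^{1/2}(\mathbf I\pm\mathbf E)\mathbf M^{1/2}$, so the eigenvalues of $\mathbf E$ lie in $(-1,1)$. By (5) and the inequality $-\log(1-t)\ge t$,
$$
\mathcal D_{1/2}(p_1,p_2)=-\tfrac12\log|\mathbf I-\mathbf E^2|\ge\tfrac12\|\mathbf E\|_F^2 .
$$
The claim follows because $\|\boldsymbol\Sigma_1-\boldsymbol\Sigma_2\|_F\le2\|\mathbf M\|_2\|\mathbf E\|_F$. ∎

### B. Proof of Theorem 1

For $\boldsymbol\gamma\in\Theta(\mathcal S)$, put
$$
f_{\mathbf Y}(\boldsymbol\gamma)=\sqrt{p(\mathbf Y;\boldsymbol\gamma)\,p(\mathbf Y;\boldsymbol\gamma^*)} .
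$$
On this box, $\boldsymbol\Sigma_{\boldsymbol\gamma}\succeq\sigma^2\mathbf I+\mathbf B$, where $\mathbf B=\gamma_{\min}\mathbf A_{\mathcal S}\mathbf A_{\mathcal S}^T$. Thus (6) gives, for $i\in\mathcal S$,
$$
\partial_if_{\mathbf Y}\ge-c_if_{\mathbf Y},\qquad c_i=\frac L4\,\mathbf a_i^T(\sigma^2\mathbf I+\mathbf B)^{-1}\mathbf a_i .
$$
The $c_i$ do not depend on $\mathbf Y$, so neither does the measure $\mu$ on $\Theta(\mathcal S)$ given by Proposition 2. (For $\mathcal S=\emptyset$, $\mu$ is the unit mass at the origin.)

On $\mathcal E(\mathcal S)$ we have $p(\mathbf Y;\boldsymbol\gamma^*)\le\max f_{\mathbf Y}\le\int f_{\mathbf Y}\,d\mu$. Integrate over $\mathbf Y$, exchange the integrals by Tonelli's theorem, and apply (4) to each of the $L$ columns:
$$
\mathbb P(\mathcal E(\mathcal S))
\le\iint f_{\mathbf Y}(\boldsymbol\gamma)\,d\mathbf Y\,d\mu(\boldsymbol\gamma)
=\int e^{-\frac L2\mathcal D_{1/2}(p_{\boldsymbol\gamma},p_{\boldsymbol\gamma^*})}\,d\mu(\boldsymbol\gamma)
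\le\mu(\Theta(\mathcal S))\,e^{-L\mathcal D^*_{\mathcal S}/2}.
$$

It remains to bound the mass of $\mu$. Let $t_i=\rho\gamma_{\min}c_i$. Since $1+t\le Ne^{t/N}$ for $t\ge0$ and $N\ge1$,
$$
\mu(\Theta(\mathcal S))=\prod_{i\in\mathcal S}(1+t_i)\le N^{|\mathcal S|}\exp\Big(\frac1N\sum_{i\in\mathcal S}t_i\Big).
$$
Finally,
$$
\sum_{i\in\mathcal S}t_i=\frac{L\rho}4\operatorname{tr}\big((\sigma^2\mathbf I+\mathbf B)^{-1}\mathbf B\big)\le\frac{L\rho}4\operatorname{rank}\mathbf B\le\frac{L\rho}4\min(m,|\mathcal S|).
$$
This proves (7). ∎

### C. Proof of Proposition 3

Let $\boldsymbol\gamma\in\Theta(\mathcal S)$, $\mathbf v=\boldsymbol\gamma-\boldsymbol\gamma^*$ and $\mathbf V=\boldsymbol\Sigma_{\boldsymbol\gamma}-\boldsymbol\Sigma_{\boldsymbol\gamma^*}=\mathbf A\operatorname{diag}(\mathbf v)\mathbf A^T$. Both covariances have spectral norm at most $\sigma^2+\gamma_{\max}\delta_u\le(\sigma^2+\gamma_{\max})\bar\delta_u$. By Proposition 1,
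$$
\mathcal D_{1/2}(p_{\boldsymbol\gamma},p_{\boldsymbol\gamma^*})\ge\frac{\|\mathbf V\|_F^2}{8(\sigma^2+\gamma_{\max})^2\,\bar\delta_u^2}. \tag{10}
$$

If $u\le K_o$, then $\mathbf v$ has at most $K_o$ nonzero entries, and at least $k_{\mathcal S}$ of them have modulus at least $\gamma_{\min}$. So C1 gives $\|\mathbf V\|_F^2\ge\beta\gamma_{\min}^2k_{\mathcal S}$. Also $\bar\delta_u\le\bar\delta_{K_o}$.

If $u>K_o$, the definition of $K_o$ gives $K\le u/4$ and $(1+\alpha)\gamma_{\max}K\le(1-\alpha)\gamma_{\min}u/4$. Since $|\mathcal S|\ge u-K$,
$$
\sqrt m\,\|\mathbf V\|_F\ge\operatorname{tr}\mathbf V\ge(1-\alpha)\gamma_{\min}(u-K)-(1+\alpha)\gamma_{\max}K\ge\tfrac12(1-\alpha)\gamma_{\min}u .
$$

Substituting these bounds in (10) gives (8). ∎

### D. Proof of Corollary 1

We verify (9) by choosing $N$ differently. Fix $\mathcal S\ne\mathcal S^*$ and write
$$
k=k_{\mathcal S},\qquad u=|\mathcal S\cup\mathcal S^*|,\qquad y=L\mathcal D^*_{\mathcal S}/4,\qquad z=\max(1,mK\Delta).
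$$
Note that $k\le u\le K+k$. In particular, $u>K_o$ implies $k>K_o-K\ge4K$. Both cases of (8) therefore give $\mathcal D^*_{\mathcal S}\ge k\eta_0/2$. The hypothesis on $L$ then gives $y\ge k\max(\ell,\kappa_0)$, and so
$$
y\ge k\ell\ge k\log k,\qquad y\ge k(K+5)\log z. \tag{11}
$$
In this notation, Theorem 1 reads
$$
\mathbb P(\mathcal E(\mathcal S))\le N^{|\mathcal S|}e^{(\theta-2)y},\qquad\theta=\frac{\rho\min(m,|\mathcal S|)}{N\mathcal D^*_{\mathcal S}} .
$$

*Case $u\le K_o$.* By (8) and the definition of $\Delta$, we have $\rho/\mathcal D^*_{\mathcal S}\le\Delta/9$. Take $N=z$. Then
$$
\theta\le\frac1{9K}\le\frac4{K+5}. \tag{12}
$$
Since $|\mathcal S|\le(K+1)k$, (11) gives $N^{|\mathcal S|}\le e^{y(K+1)/(K+5)}$. Hence $\mathbb P(\mathcal E(\mathcal S))\le e^{-y}$.

*Case $u>K_o$.* Bounding the spectral norm by the Frobenius norm gives $\bar\delta_u\le(1+\alpha)u$. By (8) and the definition of $\Delta$,
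$$
\frac\rho{\mathcal D^*_{\mathcal S}}\le\frac{32\,m\rho\,r^2(\sigma^2+\gamma_{\max})^2}{\gamma_{\min}^2}\le\frac{m\Delta}{10}\le\frac z{10}.
$$
Take $N=kz$. Since $|\mathcal S|\le K+k\le5k/4$, we have $\theta\le1/8$. By (11),
$$
N^{|\mathcal S|}\le k^k\,k^{k/4}\,z^{5k/4}\le k^k\,e^{y/4}\,e^{y/4}.
$$
Hence $\mathbb P(\mathcal E(\mathcal S))\le k^ke^{-y}$.

In both cases, $y\ge k\ell$ gives (9). ∎

The second inequality in (12) has a factor of $6$ to spare. The proof therefore also applies with $\delta_{K_o}^2$ in place of $\bar\delta_{K_o}^2$ in $\Delta$ whenever $\delta_{K_o}^2\ge1/6$.
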